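# Lifetime of the Super Tonks-Girardeau State of Attractive One-Dimensional Dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional (1D) gas of $N$ dipoles, with moment $d$ and density $n$, starts in its repulsive ground state, and the dipoles are suddenly turned so that they attract. Writing the many-body survival probability as $e^{-N\Gamma t}$, we prove two dispersion inequalities that bound $\Gamma$, averaged over the final coupling, by ground-state properties of the repulsive gas. They hold for every $N$, every density and a general short-range core. We also obtain the repulsive energy through relative order $nd^2$, uniformly in $N$. It follows that $\Gamma$, averaged over coupling and time, is $O(n^3d^2)$ even in the thermodynamic limit. For the pure inverse-cube potential with an absorbing center and fixed $N$, the decay becomes exactly exponential as $nd^2\to0$, with $\Gamma=\frac{4\pi^3}{3}(1-N^{-2})n^3d^2$ for head-to-tail dipoles. The exponential law saturates the averaged bound.

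---

Strongly repulsive bosons in 1D form a Tonks-Girardeau (TG) gas [1]. A fast change to strong attraction leaves them in the highly excited super-TG state [2], which has been observed with cesium [3] and dysprosium [4]. Girardeau and Astrakharchik [5] proposed to reach such a state by rotating dipoles, and argued that it is metastable for $nd^2\to0$. Their evidence was a two-body overlap and a variational compressibility of ten particles. Neither quantity controls the many-body evolution or gives a lifetime.

Later work treated the integrable contact gas [6] and weak dipolar corrections to it in three-body calculations [7]. The two-body threshold laws of the inverse-cube potential are known, including absorption [8], and loss rates of contact gases follow from a complex coupling [9]. A logarithm in the dipolar equation of state was found by approximate Bethe-ansatz methods [10]. The rigorous dilute expansion of Ref. [11] needs a finite moment of the potential of order above six, which excludes dipoles. We know of no many-body bound on the lifetime of the rotated gas.

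Here we prove such a bound, uniformly in $N$ [Eqs. (19)–(22)], and find the exact lifetime at fixed $N$ [Eqs. (14) and (15)]. Dispersion relations in the coupling are classical for single eigenvalues [12], and analyticity in time has long been used to constrain decay laws [13]. We apply analyticity in both variables to the logarithm of the survival amplitude. This avoids any analysis of the collapsed states.

***Formulation.*** — Set $\hbar=m=1$, $g=d^2$ and $\epsilon=ng$. On a ring of length $L=N/n$, with $N\ge2$,

$$H_\lambda=T+\lambda U,\qquad T=-\frac12\sum_j\partial_j^2,\qquad U=\sum_{j<l}v(r_{jl}).\tag{1}$$

Here $r_{jl}$ is the distance on the ring, and $\lambda=1-3\cos^2\varphi$ for dipoles at an angle $\varphi$ to the axis. The rotation of Ref. [5] takes $\lambda=1$ to $\lambda=-2$.

We take $v(r)=g^{-2}v_1(r/g)$, with $v_1$ nonincreasing and $v_1(s)=s^{-3}$ for $s\ge s_0$. The potential is either *pure*, $v=g/r^3$, or has a bounded core of arbitrary shape. Wave functions vanish at contact. Bosons are then equivalent to fermions [1], periodic for odd $N$ and antiperiodic for even $N$.

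Let $E(\lambda)$ be the ground-state energy for $\lambda\ge0$. The normalized TG state is $\Phi\propto\prod_{j<l}\sin(\pi r_{jl}/L)$, and

$$E(0)=\tfrac12Nc_Nn^2,\qquad c_N=\tfrac{\pi^2}{3}(1-N^{-2}).$$

The initial state $\Psi$ is the ground state of $H_1$. Define

$$A(t,\lambda)=\langle\Psi|e^{-itH_\lambda}|\Psi\rangle,\qquad |A(t,\lambda)|^2=e^{-Nt\,\Gamma(t,\lambda)}.\tag{2}$$

Thus $\Gamma\ge0$ is the decay rate per particle, the usual measure of metastability for an extended system [14].

For the pure potential and $\lambda<0$, Eq. (2) needs a prescription for the fall to the center. Consider

$$G(z,w)=\langle\Psi|e^{-z[T-E(0)]-wU}|\Psi\rangle .\tag{3}$$

For $\operatorname{Re}z\ge0$, $z\ne0$ and $\operatorname{Re}w>0$, the form $z[T-E(0)]+wU$ has nonnegative real part. Up to a phase it is closed and sectorial on the common form domain of $T$ and $U$. It therefore generates a contraction semigroup, and its resolvent is holomorphic in $z,w$ [15]. Hence $|G|\le1$, and $G$ is holomorphic in the interior and continuous up to $\operatorname{Re}z=0$.

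Taking $z=it$ and $w=it\lambda$ defines $A$ as a holomorphic function of $\lambda$ with $|A|\le1$ for $\operatorname{Im}\lambda<0$. For real $\lambda$ we use the limit $\lambda-i0$, which exists almost everywhere by Fatou's theorem [16]. With a bounded core this is the ordinary unitary amplitude. For the pure potential it parallels Nelson's continuation in the mass [17] and has no free parameter.

***Analytical solutions.*** — In this section and the next, lengths are in units of $1/n$, so $L=N$ and $g=\epsilon\to0$.

Let $u''=\lambda vu$ with $u(0)=0$, and put $a(r)=r-u/u'$. For $\lambda>0$ one has $0\le a\le r$ and $a'=\lambda v(r-a)^2$. Integration gives, for $r\gg g$,

$$a(r)=g[\lambda\ln(r/g)+\beta(\lambda)]+O\big(g^2r^{-1}\ln(r/g)\big).\tag{4}$$

The constant $\beta$ is bounded in terms of $\lambda$ and $s_0$ alone, however high the core is. For the pure potential $u=rf_0$, with

$$f_0=\zeta K_1(\zeta),\quad \zeta=2\sqrt{\lambda g/r},\quad r^2f_0'=2\lambda gK_0(\zeta),\quad \beta=-\lambda(\ln\lambda+2\gamma),\tag{5}$$

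where $\gamma$ is Euler's constant. For $\lambda>0$ the function $u/r$ increases and solves the variational problem

$$\min_{f(R)=1}\int_0^Rr^2(f'^2+\lambda vf^2)\,dr=\frac{R\,a(R)}{R-a(R)}.\tag{6}$$

The TG pair distribution is $q(r)=1-\sin^2(\pi r)/[N\sin(\pi r/N)]^2=c_Nr^2[1+O(r^2)]$. Define $\kappa_N$ by

$$I(b)=\int_b^{L/2}\frac{q}{r^3}\,dr=c_N[\ln(1/b)+\kappa_N]+O(b^2).\tag{7}$$

The Mellin transform of $\sin^2$ gives $\kappa_\infty=\frac{25}{12}-\gamma-\ln2\pi$.

We now show that, *for fixed $\lambda>0$ and uniformly in $N$,*

$$E(\lambda)=E(0)+Nc_Nn^3g\big[\lambda\ln(1/\epsilon)+\lambda\kappa_N+\beta(\lambda)+o(1)\big].\tag{8}$$

By Eqs. (4) and (7), this is equivalent to

$$E(\lambda)-E(0)=N[S(b)+o(g)],\qquad S(b)=c_Na(b)+\lambda gI(b),\tag{9}$$

for any $b$ between $g^{3/4}$ and $2g^{1/20}$. Both bounds use the identity $\langle\Phi\omega|T-E(0)|\Phi\omega\rangle=\frac12\int\Phi^2|\nabla\omega|^2$.

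For the upper bound take $b=g^{3/4}$ and $\omega=\prod f(r_{jl})$, where $f\le1$ is the minimizer of Eq. (6) with $R=b$, extended by 1.

- The two-body terms are at most $N\int q(f'^2+\lambda vf^2)\,dr=N[S(b)+o(g)]$.
- The TG three-particle density at $(0,x,y)$ is at most $Cx^2y^2$, and $r^2f'\le Cg\ln(1/g)$. The cross terms are therefore $O(Nb^2g^2\ln^2g)$.
- The norm obeys $\|\Phi\omega\|^2\ge1-CNb^3$.

This proves the upper bound for $N\le g^{-2}$.

For larger $N$, write $N=\sum N_i$ with $g^{-2}/4\le N_i\le g^{-2}/2$. Take the trial state of $N_i+1$ particles on a ring of length $N_i-1$ and fix one particle at the origin. By translation invariance and monotonicity of $v$, the result is a hard-wall state of $N_i$ particles with no larger energy and with bounded density. Place these boxes on the ring with unit gaps between them. The extra particle, the change of density and the interaction between boxes cost $O(1)$ per box, or $O(g^2)$ per particle. This completes the upper bound.

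For the lower bound we adapt Dyson's replacement of a hard potential by a soft one [18]. Let $\Psi_\lambda=\Phi\omega$ be the ground state, which is translation invariant. The upper bound gives

$$X:=\langle T\rangle-E(0)\le CNg\ln(1/g).$$

Take $b=g^{1/20}$ and $R\in[b,2b]$. Call a pair *isolated* if no other particle lies within $4b$ of its midpoint $\xi$. Isolated pairs with separation $r\le2b$ are disjoint, so $\frac12|\nabla\omega|^2\ge\sum|\partial_r\omega|^2$, summed over these pairs. At fixed $\xi$ and fixed positions $x_k$ of the other particles,

$$\Phi\propto\sin\frac{\pi r}{L}\prod_k\Big[\sin^2\frac{\pi(\xi-x_k)}{L}-\sin^2\frac{\pi r}{2L}\Big].\tag{10}$$

For an isolated pair $\Phi/r$ thus decreases with $r$, and Eq. (6) gives

$$\int_0^R\Phi^2\big(|\partial_r\omega|^2+\lambda v\omega^2\big)dr\ge a(R)\,\Psi_\lambda(R)^2/R^2 .$$

Keep the potential energy of all pairs with $r>R$, and average over $R$. Then

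$$E(\lambda)-E(0)\ge N\int_0^{L/2}W\rho_2\,dr-Cg\ln(1/g)\,b^{-3}\mathcal N,\tag{11}$$

$$W(r)=\frac{a(r)}{br^2}\mathbf 1_{[b,2b]}(r)+\lambda v(r)\min\{1,(r-b)_+/b\}.$$

Here $\rho_2$ is the pair distribution of $\Psi_\lambda$, and $\mathcal N$ is the mean number of nonisolated pairs with $r\le2b$. Since $\int Wq=S(b)+o(g)$, it remains to bound $\mathcal N$ and compare $\rho_2$ with $q$.

Pass to fermions, with momentum occupations $n_k$ and Fermi-sea values $n_k^0$. Then $X=\frac12\sum_k|k^2-\pi^2|\,|n_k-n_k^0|$. Separating the modes near $|k|=\pi$ from the rest gives

$$\nu:=L^{-1}\sum_k|n_k-n^0_k|\le C(X/N)^{1/2},\qquad \sum_{|k|>2\pi}k^2n_k\le CX .$$

To bound $\mathcal N$, let $M$ count the particles in an interval of length $16b$. Sliding the interval around the ring gives $\mathcal N\le(N/8b)\langle M^2\mathbf 1_{M\ge3}\rangle$.

Consider the one-body operator on this interval with eigenvalue $p(p+1)$ on the Legendre polynomial of degree $p\ge2$, and eigenvalue zero for $p=0,1$. By the Pauli principle its second quantization is at least $\frac23M^2\mathbf 1_{M\ge3}$. Its form on a function $\phi$ is at most $Cb^2\int|\phi'-c|^2$ for any constant $c$. On $e^{ikx}$ this is at most $Cb\min\{(kb)^2,(kb)^4\}$. Summing over $k$ gives $\mathcal N\le C(Nb^4+b^2X)$, so the last term of Eq. (11) is $o(Ng)$.

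To compare $\rho_2$ with $q$, split the field as $\psi=\psi_P+\psi_Q$, with momenta inside and outside the Fermi sea. Then $\|\partial^p\psi_P\|\le\pi^p$, while $\|\psi_Q\Psi_\lambda\|$ and $\|\psi_P^\dagger\Psi_\lambda\|$ are at most $\sqrt\nu$. With $\Xi=\psi_P(r)\psi_P(0)\Psi_\lambda$,

$$\rho_2(r)\ge\|\Xi\|^2+2\operatorname{Re}\big\langle\Xi,\;\psi(r)\psi(0)\Psi_\lambda-\Xi\big\rangle .$$

Moving the creation operators to the right shows that $\|\Xi\|^2=q(r)+O(\sqrt\nu)$. The terms with one $\psi_Q$ are also $O(\sqrt\nu)$.

After integration against $W$, the term with two $\psi_Q$ is at most $2\sqrt\nu\,\|\int W\psi_P^\dagger\psi_Q\,dr\|$. Taylor expansion of $\psi_P^\dagger$ on each unit interval $\mathcal I$ bounds this operator norm by $e^\pi\sum_{\mathcal I}\|W\|_{L^2(\mathcal I)}$. Therefore

$$\int W\rho_2\ge\int Wq-C\sqrt\nu\,g\ln(1/g)\,b^{-5/2}.\tag{12}$$

The error is $O(g^{9/8}\ln^{5/4}(1/g))$, which proves Eq. (8).

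Since $E(\lambda)$ is concave, its difference quotients bracket $\langle U\rangle=\langle\Psi|U|\Psi\rangle$, so Eq. (8) may be differentiated at $\lambda=1$. The energy just after the rotation is $E(1)-3\langle U\rangle$. For the pure potential and $N\to\infty$ it is

$$\frac{\langle H_{-2}\rangle}{N}=\frac{\pi^2n^2}{6}\Big[1-4\epsilon\Big(\ln\frac1{2\pi\epsilon}+\frac7{12}-3\gamma\Big)+o(\epsilon)\Big].\tag{13}$$

At low density this replaces the polynomial fit of Ref. [5].

***Attractive case.*** — Take the pure potential, fix $N$, and let $\lambda=\lambda_0-i\eta$ with $\lambda_0<0$. As $\eta\downarrow0$, Eq. (5) becomes $u\propto r^{3/4}\exp(2i\sqrt{|\lambda_0|g/r})$ at short distances. Of the two attractive solutions in Ref. [5], this is the one with inward current, so the center is perfectly absorbing.

Let $\mathcal E$ be the right side of Eq. (8) at complex $\lambda$, with $\beta$ from Eq. (5) and the $o(1)$ omitted. We show that

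$$\lim_{\epsilon\to0}\ \limsup_{\eta\downarrow0}\ \sup_{t\ge0}\big\|e^{-itH_\lambda}\Psi-e^{-it\mathcal E}\Psi\big\|=0 .\tag{14}$$

Since $\ln\lambda\to\ln|\lambda_0|-i\pi$, *the survival probability approaches $e^{-N\Gamma_*t}$ uniformly in time, with*

$$\Gamma_*(\lambda_0)=2\pi c_N|\lambda_0|\,n^3d^2,\qquad \Gamma_*(-2)=\frac{4\pi^3}{3}(1-N^{-2})\,n^3d^2.\tag{15}$$

The proof constructs an approximate eigenvector in the fermionic representation. Constants may depend on $N$ and $\lambda_0$, but not on small $\eta>0$.

Let $\chi(r)$ be smooth, equal to 1 for $r\le L/8$ and to 0 for $r\ge L/4$. Put $f=1+\chi(f_0-1)$, extended to an even function on the ring, and let $h=f'/f$ and $J=\prod f(x_j-x_l)$. The function $K_1$ has no zeros for $|\arg\zeta|\le\pi/2$. The small- and large-$\zeta$ expansions of $K_0$ and $K_1$ then give

$$\begin{gathered}|f|\le Cr^{-1/4},\qquad r|f-1|+r^2|f'|\le Cg\ln(1/g),\\ \|f-1\|_{L^2}\le Cg^{1/2},\qquad r|h|+r^2|h'|\le C(g/r)^{3/5}.\end{gathered}\tag{16}$$

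Let $\phi$ be a finite combination of plane-wave Slater determinants. It equals $\Phi$ times a smooth symmetric function, whose $C^2$ norm is bounded by a norm $\|\phi\|_*$ involving finitely many derivatives. For $\eta>0$, $f$ vanishes to all orders at contact, so $J\phi$ is in the domain of $H_\lambda$. Differentiation gives

$$(H_\lambda J-JT)\phi=\sum_{j<l}J_{jl}D_{jl}\phi-J\phi\sum_{\rm triples}(h_{12}h_{13}+h_{21}h_{23}+h_{31}h_{32}).\tag{17}$$

Here $J_{jl}$ omits the factor of the pair $jl$, and $h_{12}=h(x_1-x_2)$. With $y=x_j-x_l$,

$$D_{jl}\phi=[-(yf)''+\lambda v\,yf]\,\frac{\phi}{y}-2y^2f'\,\frac1y\,\partial_y\frac{\phi}{y}.$$

The square bracket vanishes for $|y|\le L/8$. Both coefficients are $O(g\ln(1/g))$.

Consider a triple whose smallest distance is $r=r_{12}$ and whose next smallest is $s$. Write its term as $h_{12}(h_{13}-h_{23})+h_{31}h_{32}$. By Eq. (16) this is at most $Cg^{6/5}r^{-3/5}s^{-13/5}$, while $|J\phi|\le C\|\phi\|_*r^{3/4}s^{3/2}$. The product is square integrable on $r<s$, so the triples contribute $O(g^{6/5})\|\phi\|_*$ in norm.

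In the pair terms, Eq. (10) shows that $y^{-1}\partial_y$ removes at most the two zeros associated with one further particle. Every other factor $f$ is accompanied by a zero of $\Phi$. By Eq. (16), replacing $J_{jl}$ by 1 therefore costs $O(g^{3/2}\ln(1/g))\|\phi\|_*$. In particular,

$$\|(H_\lambda J-JT)\phi\|+\|(J-1)\phi\|\le Cg\ln(1/g)\,\|\phi\|_*.\tag{18}$$

It follows also that $[H_\lambda-E(0)]J\Phi=Y+o(g)$ in norm, where $Y=\sum D_{jl}\Phi$. Expansion of the Bessel functions gives

$$Y=g\ln(1/g)\,Y_1+gY_2+o(g).$$

The functions $Y_1,Y_2\in L^2$ are independent of $g$ and continuous in $\lambda$. Moreover $Y_1$ is a sum of smooth functions times $\operatorname{sgn}(x_j-x_l)$, so it lies in the Sobolev space $H^{2/5}$.

Let $\Pi$ project onto the eigenvalues of $T$ in $(E(0),\ln^{10}(1/g)]$. The regularity of $Y_1$ gives $Y=\langle\Phi,Y\rangle\Phi+\Pi Y+o(g)$. Set

$$\tilde\phi=-[T-E(0)]^{-1}\Pi Y,\qquad \Theta=J(\Phi+\tilde\phi).$$

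The norms $\|\tilde\phi\|_*$ and $\|\Pi Y\|_*$ are at most $g$ times a power of $\ln(1/g)$. Equation (18) then shows that $\Theta\to\Phi$ and

$$[H_\lambda-E(0)]\Theta=\langle\Phi,Y\rangle\Theta+o(g).$$

The shift is $\langle\Phi,Y\rangle=N\int_0^{L/2}[-(qf')'+\lambda vqf]\,dr$. Split the integral at $b=g^{1/2}$. The inner part is $O(gb^2\ln(1/g))$, and the outer part is $q(b)f'(b)+\lambda gI(b)+o(g)$. Equations (5) and (7) now give $\|(H_\lambda-\mathcal E)\Theta\|=o(g)$.

The evolution is a contraction and $\operatorname{Im}\mathcal E\le-cg$ with $c>0$. Duhamel's formula therefore yields

$$\|e^{-itH_\lambda}\Theta-e^{-it\mathcal E}\Theta\|\le o(g)\int_0^\infty e^{-cgs}ds=o(1).$$

Finally $\Psi\to\Phi$, because $\langle T\rangle\to E(0)$ and $T$ has a gap at fixed $N$. This proves Eq. (14).

***Metastability.*** — The construction above does not survive the limit $N\to\infty$. We now prove two inequalities that hold *for every $N$, every density and every core.* The first holds at each time $t>0$:

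$$\int_{-\infty}^{\infty}\frac{\Gamma(t,\lambda)}{(1-\lambda)^2}\,d\lambda\le\frac{2\pi\langle U\rangle}{N}.\tag{19}$$

For the second, fix any $\tau>0$. Let $\bar\Gamma_\tau(\lambda)$ be the mean of $\Gamma(t,\lambda)$ over $t>0$, with probability density proportional to

$$\frac{t^2}{(\tau^2+\lambda^2t^2)\,[\tau^2+(2-\lambda)^2t^2]}.$$

This weights times of order $\tau$. Then

$$\int_{-\infty}^0\frac{\bar\Gamma_\tau(\lambda)\,d\lambda}{|\lambda|(1+|\lambda|)(2+|\lambda|)}\le\frac{\pi\Delta}{N},\qquad \Delta=2E(1)-E(0)-E(2).\tag{20}$$

Both proofs use Jensen's inequality [16]: for a bounded holomorphic function on a half-plane, the logarithm of the modulus is at most the Poisson integral of its boundary values.

To prove Eq. (19), take $\lambda=1-i\eta$ and $\Psi_s=e^{-is[H_\lambda-E(1)]}\Psi$. Because $\Psi$ is an eigenvector of $H_1$,

$$1-\langle\Psi,\Psi_t\rangle=\eta\int_0^t\langle U^{1/2}\Psi,U^{1/2}\Psi_s\rangle\,ds,\qquad 1-\|\Psi_t\|^2=2\eta\int_0^t\|U^{1/2}\Psi_s\|^2ds .$$

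For unbounded $U$, these identities follow by approximating the initial vector by vectors in the domain of $H_\lambda$.

Put $x=|1-\langle\Psi,\Psi_t\rangle|$. Then $1-\|\Psi_t\|^2\le2x$, and the Schwarz inequality gives $x^2\le\eta t\langle U\rangle x$. Hence $|A(t,1-i\eta)|\ge1-\eta t\langle U\rangle$. For small $\eta$, Jensen's inequality now reads

$$\frac{Nt}{2\pi}\int\frac{\eta\,\Gamma(t,\lambda)}{(\lambda-1)^2+\eta^2}\,d\lambda\le-\ln\big(1-\eta t\langle U\rangle\big).$$

Divide by $\eta$ and let $\eta\downarrow0$. Monotone convergence gives Eq. (19).

To prove Eq. (20), consider

$$\tilde G(z_0,z_2)=\langle\Psi|e^{-z_0[H_0-E(0)]-z_2[H_2-E(2)]}|\Psi\rangle=e^{z_2[E(2)-E(0)]}\,G(z_0+z_2,2z_2).$$

Both bracketed operators are nonnegative, so $|\tilde G|\le1$ on the product of the right half-planes. Since $H_0+H_2=2H_1$, one value is known exactly: $\tilde G(s,s)=e^{-s\Delta}$.

By the properties stated after Eq. (3), $G$ is the Poisson integral of its boundary values in each variable. Therefore $|\tilde G(\delta+it_0,\delta+it_2)|$ converges locally in measure, as $\delta\downarrow0$, to $|A(|t|,\lambda)|$, where

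$$t_0=(2-\lambda)t/2,\qquad t_2=\lambda t/2 .$$

Negative $t$ is covered by $G(\bar z,\bar w)=\overline{G(z,w)}$. All attractive couplings thus appear on the boundary of a domain built from two Hamiltonians without attraction.

Apply Jensen's inequality in each variable to $\tilde G(\delta+\cdot,\delta+\cdot)$ and use Fatou's lemma. The result is

$$\iint\frac{s^2\,\big[-\ln|A(|t|,\lambda)|\big]}{\pi^2(s^2+t_0^2)(s^2+t_2^2)}\,dt_0\,dt_2\le s\Delta .$$

Set $s=\tau/2$, use $dt_0\,dt_2=\frac12|t|\,dt\,d\lambda$, and drop the nonnegative contribution of $\lambda>0$. For $\lambda<0$,

$$\int_0^\infty\frac{t^2\,dt}{(\tau^2+\lambda^2t^2)[\tau^2+(2-\lambda)^2t^2]}=\frac{\pi}{4\tau|\lambda|(1+|\lambda|)(2+|\lambda|)},$$

and Eq. (20) follows.

We now insert the low-density energy (8). Take a window $-2\le\lambda\le-2+\delta$ of final orientations next to the axis, with $0<\delta\le1$. Since $\langle U\rangle\le E(1)-E(0)$, Eq. (19) gives, for all $N$ and all $t$,

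$$\frac1\delta\int_{-2}^{-2+\delta}\Gamma(t,\lambda)\,d\lambda\le\frac{6\pi^3}{\delta}\,n^3d^2\Big[\ln\frac1{nd^2}+O(1)\Big].\tag{21}$$

By Markov's inequality, $\Gamma$ exceeds $1/\alpha$ times this bound on at most a fraction $\alpha$ of the window.

In the second difference $\Delta$ the logarithm cancels:

$$\Delta=Nc_Nn^3d^2\,[2\beta(1)-\beta(2)+o(1)].$$

Thus $\bar\Gamma_\tau$ is $O(n^3d^2)$ on average over the window. The constant stays bounded as the core shrinks, although the number of bound states then diverges. For the pure potential $2\beta(1)-\beta(2)=2\ln2$, and Eq. (20) becomes

$$\frac1{\ln2}\int_{-\infty}^0\frac{\bar\Gamma_\tau(\lambda)}{\Gamma_*(\lambda)}\,\frac{d\lambda}{(1+|\lambda|)(2+|\lambda|)}\le1+o(1),\tag{22}$$

uniformly in $N$ and $\tau$. The weight on the left has total mass one, so on average no system size decays faster than the rate (15).

At fixed $N$, with $\tau$ proportional to $1/(n^3d^2)$, Eq. (14) and Fatou's lemma show that the left side of Eq. (22) has lower limit at least 1. The inequality is then an asymptotic equality, and neither the power of $n$ nor the constant can be improved. Fatou's lemma also carries Eqs. (21) and (22) over to $\liminf_{N\to\infty}\Gamma$.

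The stability properties are therefore as follows.

(i) At fixed $N$, with an absorbing center, the head-to-tail gas decays exponentially at the rate (15). In units of the Fermi energy $\pi^2n^2/2$ this rate is $\frac{8\pi}{3}(1-N^{-2})nd^2$.

(ii) For arbitrary $N$, including the thermodynamic limit, and for absorbing or elastic cores, the averaged decay rate per particle is at most of order $nd^2$ in the same units.

(iii) The bounds uniform in $N$ are averages over the final coupling. We have not proved them at one prescribed angle, nor proved the matching decay law when $N\to\infty$ is taken first.

(iv) The survival probability measures how rarely the gas is disturbed. It does not describe what follows the collapse of a pair.

***Trap term.*** — The proofs of Eqs. (19) and (20) use only $U\ge0$, $T\ge E(0)$ and the fact that $\Psi$ is an eigenvector of $H_1$. They remain valid when a confining potential is added to $T$. Both right sides are ground-state quantities of the repulsive gas, accessible to diffusion Monte Carlo, so they bound the decay of a trapped attractive gas at any density.

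---

[1] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[2] G. E. Astrakharchik, J. Boronat, J. Casulleras, and S. Giorgini, Phys. Rev. Lett. **95**, 190407 (2005).

[3] E. Haller *et al.*, Science **325**, 1224 (2009).

[4] W. Kao, K.-Y. Li, K.-Y. Lin, S. Gopalakrishnan, and B. L. Lev, Science **371**, 296 (2021).

[5] M. D. Girardeau and G. E. Astrakharchik, Phys. Rev. Lett. **109**, 235305 (2012); arXiv:1206.6042.

[6] M. Panfil, J. De Nardis, and J.-S. Caux, Phys. Rev. Lett. **110**, 125302 (2013).

[7] Y. Chen and X. Cui, Phys. Rev. Lett. **131**, 203002 (2023).

[8] T.-O. Müller, Phys. Rev. Lett. **110**, 260401 (2013); A. Simoni *et al.*, arXiv:1409.5556.

[9] S. Dürr *et al.*, Phys. Rev. A **79**, 023614 (2009).

[10] L. Guan, X. Cui, R. Qi, and H. Zhai, arXiv:1307.0899; S. De Palo, R. Citro, and E. Orignac, arXiv:1910.05965.

[11] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2203.17183.

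[12] B. Simon, Ann. Phys. (N.Y.) **58**, 76 (1970); C. M. Bender and T. T. Wu, Phys. Rev. D **7**, 1620 (1973).

[13] L. A. Khalfin, Sov. Phys. JETP **6**, 1053 (1958).

[14] J. S. Langer, Ann. Phys. (N.Y.) **41**, 108 (1967).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Secs. VII.4 and IX.2.

[16] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chaps. I and II.

[17] E. Nelson, J. Math. Phys. **5**, 332 (1964).

[18] F. J. Dyson, Phys. Rev. **106**, 20 (1957). For fermions see E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005), and Ref. [11].
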